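# Sharp Convergence Analysis of Finite Difference Methods for the Full Landau–Lifshitz Equation on General Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of convergence of the standard finite difference discretization in micromagnetics, which combines a seven-point exchange operator, a cell-averaged stray field and a staircase approximation of the body. We treat the full three-dimensional Landau–Lifshitz equation with any positive damping. The regularity needed for the analysis is derived from the initial data. On every bounded Lipschitz domain the $L^2$ error is $\mathcal O(h)$ before the first singularity. This order is sharp: on a ball no choice of staircase does better, even for uniform states. On a box aligned with the grid the error is $\mathcal O(h^2)$, although no solution has bounded second derivatives. A correction confined to the cells near the boundary restores the order $h^2$ on smooth domains and cylinders. Time stepping enters the estimates only through a computable defect, with a constant independent of $h$.

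## 1. Introduction

The magnetization of a ferromagnet evolves by the Landau–Lifshitz (LL) equation. This is a quasilinear system with a non-convex constraint, coupled through the stray field to a problem in the whole space. The codes OOMMF [10] and mumax3 [26] replace the body by a union of grid cells, use the seven-point Laplacian for the exchange field, and average the stray field of the piecewise constant magnetization over each cell [22]. We ask how fast this procedure converges.

Finite difference error estimates are available for a reduced model. Chen, Wang and Xie [7] proved second-order convergence of a semi-implicit projection method for the exchange-only equation on a cube, assuming a solution of class $C^4$ in space. Later works treat other projection methods [3], third-order accuracy [27] and energy dissipation [18], again on a box, without the stray field, and for smooth solutions.

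For finite elements on fitted meshes, convergence to weak solutions is known with the stray field, but without rates [2]. Rates for sufficiently smooth solutions are proved in [1], and in [14] with eddy currents. A posteriori estimates without the stray field appear in [17]. Local strong solutions on smooth domains were constructed in [6].

Two obstacles separate these results from practical computations. First, the normal of a staircase does not converge to the normal of the body. The resulting errors in the exchange and stray fields were demonstrated by García-Cervera, Gimbutas and E [15] and by Donahue and McMichael [9], who proposed corrections and tested them numerically. Second, the stray field has logarithmic singularities at edges [24]. We show that, because of them, the smoothness hypothesis of [7] fails for every solution of the full equation on a box.

We prove the following rates, uniformly on compact time intervals before the first singularity.

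| Domain | Scheme | $L^2$ error | Discrete $H^1$ error |
|---|---|---|---|
| any Lipschitz domain | staircase | $h$ (sharp) | $h^{1/2}$ |
| box aligned with the grid | staircase | $h^2$ | $h^s$ for all $s<2$ |
| smooth domain, cylinder, or any box | corrected | $h^2$ | $h^{3/2}$ |

To our knowledge, these are the first convergence rates for a finite difference discretization of the LL equation with stray field or with a staircase boundary.

An $H^1$ error of size $h^{1/2}$ is too large to give the $W^{1,\infty}$ bound on which the analysis in [7] rests. We use instead a discrete version of the relative energy method for weak–strong uniqueness [8, 11], which needs no smallness. The $L^2$ order then follows from an Aubin–Nitsche duality argument. The dual solution is explicit, because the equation acts on tangent fields like a heat equation with a constant complex coefficient. This observation also underlies the moving frame method of [20].

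Section 2 contains the schemes, the preliminary estimates and the convergence theorems. Section 3 proves the lower bound on the ball and the loss of regularity on the box. Section 4 concludes.

## 2. Main theoretical results

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with outer normal $\nu$, and let $\alpha>0$. The LL equation is
$$m_t=-m\times h_{\rm eff}-\alpha m\times(m\times h_{\rm eff}),\qquad h_{\rm eff}=\Delta m+F(m),\qquad |m|=1 .$$
After rescaling time by $1+\alpha^2$, it becomes
$$J(m)m_t=\Delta m+F(m)+\lambda m,\qquad \partial_\nu m=0,\qquad m(0)=m_0, \tag{2.1}$$
where
$$J(m)\xi=\alpha\xi+m\times\xi,\qquad F(m)=Hm+g(t,m),\qquad \lambda=|\nabla m|^2-m\cdot F(m).$$
The smooth function $g:[0,\infty)\times\mathbb R^3\to\mathbb R^3$ accounts for anisotropy and the applied field.

Functions on $\Omega$, and their derivatives in $\Omega$, are extended by zero. The stray field is $Hm=\nabla\operatorname{div}(\Gamma*m)$, with $\Gamma(x)=1/(4\pi|x|)$. The operator $-H$ is the orthogonal projection of $L^2(\mathbb R^3)$ onto gradients, and it is bounded on $L^r(\mathbb R^3)$ for $1<r<\infty$. We write $\langle\phi,\psi\rangle=\int_{\mathbb R^3}\phi\cdot\psi$ and $a(\phi,\psi)=\langle\nabla\phi,\nabla\psi\rangle$. Both are bilinear, also for complex arguments.

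### 2.1. Finite difference discretization and the boundary correction

Let $Q_i$, $i\in\mathbb Z^3$, be the open cells of a cubic grid of size $h$, with centers $x_i$. Write $i\sim j$ if two cells share a face $\Sigma_{ij}$. Sums over $i\sim j$ count each face once. A *mask* is a finite set $\Lambda\subset\mathbb Z^3$, and $\Omega_h$ is the union of its cells.

**Definition 2.1.** A mask is *admissible*, with constant $L$, if the following hold.

- Up to a null set, the symmetric difference of $\Omega_h$ and $\Omega$ lies within distance $Lh$ of $\partial\Omega$.
- Any $i,j\in\Lambda$ are joined within $\Lambda$ by at most $L|i-j|$ steps across faces.

The cells meeting $\Omega$ form an admissible mask. For small $h$, so do the cells meeting $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2h\}$, and these lie in $\Omega$. Indeed, both sets are uniformly Lipschitz, so any two of their points are joined by a path of comparable length avoiding the grid edges.

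The usual mask $\{i:x_i\in\Omega\}$ is admissible for $C^1$ domains, and for cylinders with $C^1$ base and axis along the grid. In these cases boundedly many inward steps in coordinate directions lead into the preceding mask.

Both schemes below are specified by disjoint control volumes $V_i$, $i\in\Lambda$, and a symmetric form $a_h$.

**The staircase scheme.** Take $V_i=Q_i$ and
$$a_h(v,w)=h\sum_{i\sim j\text{ in }\Lambda}(v_j-v_i)\cdot(w_j-w_i).$$

**The corrected scheme.** Suppose $\Omega_h\subset\Omega$, and let $\Lambda^+$ index all cells meeting $\Omega$. For each $j\in\Lambda^+\setminus\Lambda$, choose a nearest index $i=\pi(j)$ such that $i$ and all $i+\mathbf e_l$, $l=1,2,3$, belong to $\Lambda$. Define the ghost value
$$w_j=w_i+\sum_{l=1}^3(j_l-i_l)(w_{i+\mathbf e_l}-w_i).$$
Then take
$$V_i=Q_i\cup\bigcup_{\pi(j)=i}(Q_j\cap\Omega),\qquad a_h(v,w)=\sum_{i\sim j\text{ in }\Lambda^+}\frac{|\Sigma_{ij}\cap\Omega|}{h}(v_j-v_i)\cdot(w_j-w_i).$$
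This combines the usual face fractions of cut-cell methods with cell aggregation (compare [4]). As in [15], it evaluates the stray field on the true geometry. Only $\mathcal O(h^{-2})$ cells are affected, and no control volume is small.

A grid function $w$ is identified with $\sum_iw_i\chi_{V_i}$. Let $\bar P$ denote averaging over the $V_i$, and set
$$\langle-\Delta_hv,w\rangle=a_h(v,w),\qquad F_h(u)=\bar PHu+g(t,u),\qquad \lambda_h(u)=-u\cdot(\Delta_hu+F_h(u)).$$
For the staircase scheme, $\bar PH$ is the discrete convolution with the tensor of [22]. For a path $u$ of unit grid functions, of class $H^1$ in time, define the *defect*
$$d=J(u)u_t-\Delta_hu-F_h(u)-\lambda_h(u)u,\qquad \tau=\|d\|_{L^2(0,T;L^2)}. \tag{2.2}$$
The semi-discrete scheme is $d=0$. It is an ordinary differential equation on a product of spheres, so it has a unique global solution.

**Remark 2.1.** Our upper bounds hold for every such path $u$. They therefore apply to a normalized interpolant of the output of any time integrator, including that of [7], without a step-size condition. In that case $\tau$ is computed from the numerical solution. We do not estimate $\tau$ a priori for particular integrators.

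Both forms are symmetric and vanish on constants. Hence, for unit $u$,
$$a_h(v,w)=\frac h2\sum_{i,j\in\Lambda}c_{ij}(v_j-v_i)\cdot(w_j-w_i),\qquad -u_i\cdot(\Delta_hu)_i=\frac h{2|V_i|}\sum_jc_{ij}|u_j-u_i|^2, \tag{2.3}$$
with symmetric coefficients of uniformly bounded size and range. Moreover, the corrected form dominates the staircase form.

### 2.2. Notation and preliminary estimates

Throughout, $h$ is small and the mask is admissible. Constants $C,c>0$ may depend on $\Omega$, $L$, the data, the final time and the fixed exponents. They do not depend on $h$, the mask or $u$. The set $S$ consists of the points of $\mathbb R^3$ within a fixed multiple of $h$ from $\partial\Omega$. The multiple may be enlarged finitely many times.

The norms of $L^r(\mathbb R^3)$ and $W^{k,r}(\Omega)$ are $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$, and $r'$ is the conjugate exponent. For grid functions we put
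$$\|\nabla_hw\|_r^r=h^{3-r}\sum_{i\sim j\text{ in }\Lambda}|w_j-w_i|^r,\qquad \|w\|_{1,r}=\|w\|_r+\|\nabla_hw\|_r ,$$
and $\|\cdot\|_{-1}$ is the norm dual to $\|\cdot\|_{1,2}$. By (2.3) and admissibility,
$$a_h(w,w)\ge\|\nabla_hw\|_2^2,\qquad |a_h(v,w)|\le C\|\nabla_hv\|_r\|\nabla_hw\|_{r'}.$$
We use freely the inverse inequalities $\|w\|_{1,r}\le Ch^{-1}\|w\|_r$ and $\|w\|_{r_2}\le Ch^{3/r_2-3/r_1}\|w\|_{r_1}$ for $r_1\le r_2$.

We quote four results on Lipschitz domains.

- **(F1)** [13, 28] There is $\epsilon>0$ such that the weak Neumann operator $1-\Delta:W^{1,r}\to(W^{1,r'})^*$ is an isomorphism for $2\le r<3+\epsilon$.
- **(F2)** [16, 21] If $\phi\in H^1(\Omega)$ is harmonic, the nontangential maximal function of $\nabla\phi$ has $L^2(\partial\Omega)$ norm at most $C\|\partial_\nu\phi\|_{L^2(\partial\Omega)}$.
- **(F3)** [5] The gradient of a single layer potential obeys the same bound from both sides of $\partial\Omega$, in terms of the $L^2$ norm of its density.
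- **(F4)** [23] The Neumann heat kernel has Gaussian upper bounds. Consequently the Neumann Laplacian generates an analytic semigroup of angle $\pi/2$ on $L^r(\Omega)$, $1<r<\infty$.

A *model domain* is a smooth domain, a right cylinder over a smooth planar domain, or a box. Fix $q\in(3/2,2)$ with $q^*:=3q/(3-q)<3+\epsilon$. On a model domain any $q\in(3/2,2)$ is allowed. Put $p=2q$ and $\beta=3/q-3/2$, so that
$$p'<q<2<q'<3<p<q^*,\qquad 0<\beta<\tfrac12 .$$

Let $\mathcal D$ be the domain of the Neumann Laplacian in $L^q$, with the graph norm. By (F1), $\mathcal D\subset W^{1,q^*}$, so $\mathcal D$ is an algebra. On a model domain, even reflection across the flat faces reduces the Neumann problem to classical elliptic theory. There $\mathcal D=\{\phi\in W^{2,q}:\partial_\nu\phi=0\}$, and the generation statement in (F4) also holds on $W^{1,q}$, with domain $\mathcal D\cap W^{3,q}$.

We have $\|\phi\|_{1,2}^2\le C\|\phi\|_{\mathcal D}\|\phi\|_p\le C\|\phi\|_{\mathcal D}^{3/2}\|\phi\|_q^{1/2}$. Interpolating with $W^{1,q^*}$ gives, for each $r<q^*$ and all $\theta<1$ close enough to $1$,
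$$\|\phi\|_{1,r}\le C\|\phi\|_q^{1-\theta}\|\phi\|_{\mathcal D}^\theta. \tag{2.4}$$
Let $Y=(L^q,\mathcal D)_{\theta,1}$ be the real interpolation space, where $\theta<1$ may be increased finitely many times. Its norm is bounded by the right side of (2.4), and every seminorm with such a bound is bounded by $C\|\cdot\|_Y$ [19, Ch. 1]. In particular $Y\subset W^{1,p}$.

A *dual cube* $K$ has eight neighboring cell centers as vertices, and $K^*$ is the cube formed by those eight cells. Call $K$ *interior* if its distance from $\mathbb R^3\setminus\Omega$ exceeds $(L+2)h$. Define
$$[\phi]^2=\int_{\Omega\cap S}|\nabla\phi|^2+\sum_{K\text{ interior}}\ \min_{\xi\text{ constant}}\int_{K^*}|\nabla\phi-\xi|^2 .$$

**Lemma 2.1 (Boundary layer estimates).** For $1<r<\infty$,
$$\|\phi\|_{L^2(S)}^2\le Ch\|\phi\|_r\|\phi\|_{1,r'},\qquad \|H\phi\|_{L^2(S)}\le Ch^{1/2}\|\phi\|_{1,2}, \tag{2.5}$$
$$[\phi]\le Ch^{1/2}\|\phi\|_Y. \tag{2.6}$$

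*Proof.* Integration in Lipschitz charts gives $\int_{\partial\Omega}|f|+h^{-1}\int_S|f|\le C\|f\|_{1,1}$. Taking $f=|\phi|^2$ proves the first estimate. Next,
$$H\phi=\nabla\Gamma*(\chi_\Omega\operatorname{div}\phi)-\nabla\Gamma*(\phi\cdot\nu\,ds).$$
The first term is in $H^1_{\rm loc}(\mathbb R^3)$, and (F3) applies to the second. This proves (2.5).

Let $\phi\in\mathcal D$ be scalar, and put $A^2=\|\phi\|_{\mathcal D}\|\phi\|_{1,p}$. Write $\phi=\phi_1+\phi_2$ with $\phi_1=-\Gamma*(\chi_\Omega\Delta\phi)$. The Neumann condition gives $\nabla\phi_1=-H\nabla\phi$. Thus
$$\|\nabla\phi_1\|_{q'}\|\nabla\phi_1\|_{1,q}\le CA^2 .$$
The chart inequality bounds both $\int_{\partial\Omega}|\nabla\phi_1|^2$ and $h^{-1}\int_{\Omega\cap S}|\nabla\phi_1|^2$ by $CA^2$. On each $K^*$ use $\|f\|_2^2\le\|f\|_q\|f\|_{q'}$ and Poincaré's inequality in $L^q$. After summation, $[\phi_1]^2\le ChA^2$.

The function $\phi_2$ is harmonic, with $\partial_\nu\phi_2=-\partial_\nu\phi_1$. Let $\varrho$ denote the distance to $\partial\Omega$. By (F2), $\int_{\varrho<\delta}|\nabla\phi_2|^2\le C\delta A^2$ for all $\delta>0$. Interior estimates and a dyadic sum then bound the contribution of the interior cubes by
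$$Ch^2\int_{\varrho>h}|\nabla^2\phi_2|^2\le Ch^2\int_{\varrho>h/2}\varrho^{-2}|\nabla\phi_2|^2\le ChA^2 .$$
Hence $[\phi]\le Ch^{1/2}A$, and (2.4) yields (2.6). ∎

**Lemma 2.2.** On a model domain, $\|H\phi\|_{1,q}\le C\|\phi\|_{1,q}$.

*Proof.* In $\Omega$ we have $\partial_lH\phi=H\partial_l\phi-\nabla\operatorname{div}\Gamma*(\phi\nu_l\,ds)$. Each smooth face of $\Omega$ lies on the boundary of a smooth bounded domain $G\supset\Omega$. Since $1-1/q<1/q$, the trace $\phi\nu_l$ on that face, extended by zero, belongs to $W^{1-1/q,q}(\partial G)$. The single layer potential maps this space boundedly into $W^{2,q}(G)$. Summing over the faces proves the claim. ∎

Two operators connect grid functions with functions on $\Omega$.

- $(P\phi)_i$ is the average of $\phi$ over $Q_i$ if $Q_i\subset\Omega$, and over $\Omega\cap B(x_i,(L+2)h)$ otherwise.
- $Iw$ is obtained by giving each center outside the mask the value at a nearest mask center, interpolating trilinearly on dual cubes, and restricting to $\Omega$.

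Both act within distance $Ch$ and preserve constants. By admissibility and the local Poincaré inequality, both are bounded in $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$. With $V=\bigcup_iV_i$, the same tools give
$$\begin{aligned}
\|\phi-P\phi\|_{L^r(\Omega\cap V)}&\le Ch\|\phi\|_{1,r},\\
\|w-Iw\|_{L^r(\Omega\cap V)}+\|w-PIw\|_r&\le Ch\|w\|_{1,r}.
\end{aligned}\tag{2.7}$$
Apply the Sobolev inequalities to $Iw$ and the inverse inequality to $w-PIw$. Together with the product rule, this gives
$$\|w\|_6\le C\|w\|_{1,2},\qquad\|w\|_\infty\le C\|w\|_{1,p},\qquad\|vw\|_{1,2}\le C\|v\|_{1,p}\|w\|_{1,2}. \tag{2.8}$$
Similarly, (2.5) and (2.7) give
$$\|w-Iw\|_2+\|w\|_{L^2(S)}+\|Hw\|_{L^2(S)}\le Ch^{1/2}\|w\|_{1,2}. \tag{2.9}$$

Abbreviate $\|\psi\|_*=\|\psi\|_q^{1/2}\|\psi\|_{1,p}^{1/2}$, and note that $\|\psi\|_p\le C\|\psi\|_*$.

**Lemma 2.3 (Nonlinear expressions).** Suppose $\|m\|_{1,p}+\|v\|_\infty\le C$ and $\|v-Pm\|_q\le Ch^2$. Let $B$ be a smooth matrix-valued function, and put $\phi=B(m)\psi$ and $\phi_h=B(v)P\psi$. Then
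$$h^{-2}\|\phi_h-P\phi\|_q+h^{-1/2}\|\phi_h-P\phi\|_{1,2}+\|\phi_h\|_{1,p}\le C\|\psi\|_{1,p}, \tag{2.10}$$
$$\|\phi_h-\phi\|_{L^p(\mathbb R^3\setminus S)}\le Ch\|\psi\|_{1,p},\qquad\|\phi_h\|_{L^2(S)}+\|\phi\|_{L^2(S)}\le Ch^{1/2}\|\psi\|_*, \tag{2.11}$$
$$|\langle\phi_h,w\rangle-\langle\phi,Iw\rangle|\le Ch^{1/2}\|\psi\|_*\|w\|_2, \tag{2.12}$$
$$\|\phi\cdot Iw-I(\phi_h\cdot w)\|_3\le Ch^{1/2}\|\psi\|_{1,p}\|w\|_{1,2}. \tag{2.13}$$

*Proof.* Write
$$P\phi-\phi_h=\big(P(B(m)\psi)-PB(m)\,P\psi\big)+\big(PB(m)-B(Pm)\big)P\psi+\big(B(Pm)-B(v)\big)P\psi .$$
The first term is a covariance. By Taylor's formula, the second is bounded by $C\|\psi\|_\infty$ times the local variance of $m$. Since $p=2q$, Poincaré's inequality in $L^p$ gives the first bound in (2.10). Interpolation with $L^\infty$ gives $\|\phi_h-P\phi\|_p\le Ch\|\psi\|_{1,p}$. The rest of (2.10) follows from the inverse inequalities.

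For $x\in\Omega$ put $o(x)=\max\{|\phi(x)-(\phi_h)_i|:|x-x_i|\le Ch\}$. The preceding bounds and Poincaré's inequality give
$$h^{-1}\|o\|_p+\|o\|_\infty\le C\|\psi\|_{1,p},\qquad\text{hence}\qquad\|o\|_6\le Ch^{1/2}\|\psi\|_{1,p}.$$
This proves (2.13) and the first part of (2.11). The second part follows from (2.5) applied to $\psi$.

For (2.12), let $I^*$ be the adjoint of $I$. Outside $S$, the function $I^*\phi$ is a local average of $\phi$. There $\phi_h-I^*\phi$ is bounded by $C\|\psi\|_q$ in $L^q$ and by $Ch\|\psi\|_{1,p}$ in $L^p$. Since $p>q'$, it is bounded by $Ch^{1/2}\|\psi\|_*$ in $L^2$. On $S$, estimate the two terms separately by (2.5). ∎

**Lemma 2.4 (Consistency of the exchange term).** We have
$$|a_h(P\phi,w)-a(\phi,Iw)|\le C[\phi]\,\|w\|_{1,2}, \tag{2.14}$$
$$|a_h(P\phi,P\psi)-a(\phi,\psi)|\le Ch\|\phi\|_{\mathcal D}\|\psi\|_Y. \tag{2.15}$$

*Proof.* For an interior cube $K$, let $a_K(v,w)=\frac h4\sum(v_j-v_i)\cdot(w_j-w_i)$, summed over its twelve edges. If $\phi$ is affine on $K^*$, then $a_K(P\phi,w)=\int_K\nabla\phi\cdot\nabla Iw$. We may therefore subtract an affine function from $\phi$ on each $K^*$. The form $a_h-\sum_Ka_K$ and the remaining integral involve only gradients in $S$. The Cauchy–Schwarz inequality gives (2.14).

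Now consider
$$b(\phi,\psi)=a_h(P\phi,P\psi)-a(\phi,IP\psi)-a(IP\phi,\psi)+a(\phi,\psi).$$
The contribution of an interior cube vanishes if either argument is affine. Hence $|b(\phi,\psi)|\le C[\phi][\psi]\le Ch\|\phi\|_Y\|\psi\|_Y$. With $\zeta=IP\phi-\phi$,
$$a_h(P\phi,P\psi)-a(\phi,\psi)=b(\phi,\psi)-\langle\Delta\phi,IP\psi-\psi\rangle+a(\zeta,\psi).$$
The middle term is at most $Ch\|\phi\|_{\mathcal D}\|\psi\|_{1,q'}$ in absolute value.

The operator $IP$ preserves affine functions on interior cubes and constants everywhere. Thus $\|\zeta\|_2+h\|\zeta\|_{1,2}\le Ch[\phi]$, and interpolation gives $\|\zeta\|_{q'}\le Ch^{3/2-\beta}\|\phi\|_{\mathcal D}$. For $\psi\in\mathcal D$ it follows that
$$|a(\zeta,\psi)|\le C\|\phi\|_{\mathcal D}\min\{h^{3/2-\beta}\|\psi\|_{\mathcal D},\,h^{1/2}\|\psi\|_{1,2}\}\le Ch\|\phi\|_{\mathcal D}\|\psi\|_{\mathcal D}^\gamma\|\psi\|_{1,2}^{1-\gamma},$$
where $\gamma=1/(2-2\beta)<1$. By (2.4), this proves (2.15). ∎

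### 2.3. Solvability, stability and convergence

The first theorem supplies all the regularity used later.

**Theorem 2.1.** Let $m_0\in\mathcal D$ with $|m_0|=1$, and put $(X,D)=(L^q,\mathcal D)$. Problem (2.1) has a unique maximal solution $m\in C([0,T^*);D)\cap C^1([0,T^*);X)$, and $|m|=1$. For $T<T^*$ and $0<\vartheta<1$,
$$\|m_t(t)\|_{(X,D)_{\vartheta,1}}\le Ct^{-\vartheta},\qquad0<t\le T. \tag{2.16}$$
If $T^*<\infty$, then $\|\nabla m(t)\|_r$ is unbounded as $t\to T^*$, for every $r>3$.

If $\Omega$ is a model domain and $m_0\in\mathcal D\cap W^{3,q}$, the same statements hold for $(X,D)=(W^{1,q},\mathcal D\cap W^{3,q})$, with the same $T^*$.

The first part covers all unit fields in $C^2(\bar\Omega)$ satisfying the Neumann condition. No compatibility with the stray field is needed. By the blow-up criterion, $T^*$ does not depend on $q$.

*Proof.* Write (2.1) as $m_t=A(m)m+f(t,m)$, with $A(m)=J(m)^{-1}\Delta$. Fix $r_0\in[p,q^*)$. Let $(Z,\mathcal M)=(W^{1,r_0},C(\bar\Omega))$ in the first case, and $(Z,\mathcal M)=(W^{2,p},W^{1,p})$ in the second.

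In both cases $\|\phi\|_Z\le C\|\phi\|_X^{1-\theta_0}\|\phi\|_D^{\theta_0}$ for some $\theta_0<1$, and elements of $\mathcal M$ are multipliers of $X$. The maps $A:\mathcal M\to\mathcal L(D,X)$ and $f:[0,\infty)\times Z\to X$ are smooth, and Lipschitz on bounded sets. In the second case this uses Lemma 2.2.

*Step 1: generation.* Let $n\in D$ be a unit field. The eigenvalues $z_j$ of $J(n)$ are $\alpha$ and $\alpha\pm\mathrm i$. Its spectral projections $\Pi_j$ are polynomials in $n$. For $\operatorname{Re}\zeta\ge0$ and $|\zeta|$ large, (F4) provides $G_j=(\zeta z_j-\Delta)^{-1}$, and
$$(\zeta J(n)-\Delta)\sum_j\Pi_jG_j=1-\sum_j[\Delta,\Pi_j]G_j,$$
$$\sum_jG_j\Pi_j(\zeta J(n)-\Delta)=1+\sum_jG_j[\Delta,\Pi_j].$$
The commutators map $Z$ to $X$, and $\|G_j\|_{X\to Z}\to0$ as $|\zeta|\to\infty$. So $\zeta J(n)-\Delta$ is invertible for large $|\zeta|$. Its inverse has norm at most $C_*/|\zeta|$ on $X$, where $C_*$ depends on $n$ only through $\|n\|_{\mathcal M}$.

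Any unit field $m\in\mathcal M$ is a limit in $\mathcal M$ of such fields $n$, namely the normalizations of $e^{\delta\Delta}m$. A Neumann series transfers the resolvent bound to $m$. Hence $A(m)$ generates an analytic semigroup on $X$ with domain $D$.

*Step 2: local existence.* Consider an equation whose right side is smooth from $D$ to $X$, with $D$ dense in $X$. It has a local solution in $C(D)\cap C^1(X)$ if its linearization at the initial value generates an analytic semigroup with domain $D$ [19, §8.1]. Here the linearization is $A(m_0)$ plus an operator from $Z$ to $X$, so Step 1 applies.

For any solution, $\omega=|m|^2-1$ satisfies $\alpha\omega_t=\Delta\omega+2\lambda\omega$ and $\omega(0)=0$. Since $\|\lambda\omega\|_q\le C\|\omega\|_{1,p}$, Duhamel's formula and the singular Gronwall inequality give $\omega=0$.

*Step 3: the time derivative.* We use the linear theory of [19, Ch. 6]. A Hölder continuous family of generators with common domain $D$ has an evolution operator $U$ with
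$$\|U(t,s)\|_{X\to(X,D)_{\vartheta,1}}\le C(t-s)^{-\vartheta}.$$
For positive times, sources bounded in $X$ give solutions Hölder continuous in $Z$, and sources Hölder continuous in $X$ give solutions continuous in $D$.

By interpolation, $t\mapsto A(m(t))$ is Hölder continuous. A difference quotient $w$ of $m$ in time satisfies
$$\|w_t-A(m)w\|_X\le C(1+\|w\|_Z),\qquad\|w(0)\|_X\le C.$$
Duhamel's formula and the singular Gronwall inequality give $\|w\|_Z\le Ct^{-\theta_0}$. Inserting this in Duhamel's formula gives (2.16) for $w$, and Fatou's lemma gives it for $m_t$. The same argument for the difference of two solutions proves uniqueness.

*Step 4: continuation.* In the first case, suppose that $T^*<\infty$ and that $m$ is bounded in $W^{1,r}$ for some $r>3$. Testing (2.1) with $m_t$ gives $m_t\in L^2(T^*/2,T^*;L^2)$. By interpolation, $m$ is Hölder continuous in $\mathcal M$ up to $T^*$. By Step 1, $U$ exists on $[0,T^*]$.

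Choose $r_0$ so that $1/r_0+1/r\le1/q$. Then $\|f\|_X\le C(1+\|m\|_Z)$, and Gronwall's inequality bounds $m$ in $Z$. The linear theory shows first that $m$ is Hölder continuous in $Z$, and then that it is continuous in $D$ up to $T^*$. By Step 2, this contradicts maximality.

In the second case, $m$ is already Hölder continuous in $W^{1,p}$ on compact subintervals of $[0,T^*)$. There the product rule and Lemma 2.2 give $\|f\|_{1,q}\le C(1+\|m\|_{2,p})$. The same argument excludes a breakdown before $T^*$. ∎

From now on $T<T^*$ is fixed. A *reference profile* consists of a unit grid function $v(t)$ and a scalar grid function $\mu(t)$, absolutely continuous in time, such that
$$\|v-Pm\|_q\le Ch^2,\qquad\|\mu\|_q\le C,\qquad\|v_t\|_p^2+\|v_t\|_{1,p}+\|\mu_t\|_q\le Ct^{-\theta}. \tag{2.17}$$
Lemma 2.3 gives $\|v\|_{1,p}\le C$ and $\|v-Pm\|_{1,2}\le Ch^{1/2}$. The truncation error is
$$R=J(v)v_t-\Delta_hv-F_h(v)-\mu v .$$
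We measure it in two ways. First, let $\varepsilon>0$ be such that $R=R_1+R_2$ with
$$\|R_1\|_{L^2(0,T;L^2)}+\sup_t\|R_2\|_{-1}+\int_0^T\|\partial_tR_2\|_{-1}\,dt\le\varepsilon. \tag{2.18}$$

For the second measure, put $z=\alpha+\mathrm i$ and $\Pi(y)\xi=\xi-(y\cdot\xi)y+\mathrm i\,y\times\xi$. If $|y|=1$, then $y\times\Pi(y)\xi=-\mathrm i\,\Pi(y)\xi$. Therefore
$$y\cdot\Pi(y)\xi=0,\qquad J(y)w\cdot\Pi(y)\xi=z\,w\cdot\Pi(y)\xi. \tag{2.19}$$
Given $t_*\in(0,T]$ and a real field $\psi_*\in\mathcal D$ with $\|\psi_*\|_q=1$, define the *dual test functions*
$$\psi(t)=e^{(t_*-t)\Delta/z}\psi_*,\qquad\phi=\Pi(m)\psi,\qquad\phi_h=\Pi(v)P\psi .$$
Set $\kappa(t)=t^{-\theta}+(t_*-t)^{-\theta}$. By (F4) and the algebra property of $\mathcal D$,
$$\|\psi\|_q\le C,\qquad\|\psi\|_{1,p}+\|\psi\|_*^2+\|\phi\|_Y\le C(t_*-t)^{-\theta}\le C\kappa. \tag{2.20}$$
Let $\rho$ be the supremum of $\int_0^{t_*}|\langle R,\phi_h\rangle|\,dt$ over all $t_*$ and $\psi_*$.

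**Theorem 2.2 (Nonlinear stability).** Let $u$ be any path as in (2.2). Put $e=u-v$ and $\eta=\varepsilon+\tau+\|e(0)\|_{1,2}$. Then
$$\sup_{t\le T}\|e\|_{1,2}+\|e_t\|_{L^2(0,T;L^2)}\le C\eta, \tag{2.21}$$
$$\sup_{t\le T}\|e\|_{q'}\le C\big(\rho+\tau+h^{1/2}\eta+\eta^2+\|e(0)\|_{q'}\big). \tag{2.22}$$

*Proof.* The scalar product of $R$ with $v$ gives $\mu=\lambda_h(v)-R\cdot v$. The error equation is therefore
$$J(u)e_t+e\times v_t=\Delta_he+F_h(u)-F_h(v)+\mu e+\big(\lambda_h(u)-\lambda_h(v)+R\cdot v\big)u+d-R .$$
The constraint gives $|e|\le2$ and $u\cdot e_t=-e\cdot v_t$. We also have $\|F_h(u)\|_2\le C$ and $\|F_h(u)-F_h(v)\|_2\le C\|e\|_2$. Define
$$\mathcal E=a_h(e,e)-\langle\mu,|e|^2\rangle+2\langle R_2,e\rangle+C_1(\|e\|_2^2+\varepsilon^2).$$
Since $2q'<6$, interpolation and (2.8) give $|\langle\mu,|e|^2\rangle|\le\frac14\|\nabla_he\|_2^2+C\|e\|_2^2$. For a large fixed $C_1$, the quantity $\mathcal E$ is thus comparable to $\|e\|_{1,2}^2+\varepsilon^2$.

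Testing the error equation with $e_t$ yields $\alpha\|e_t\|_2^2+\frac12\mathcal E'=E_1+E_2+E_3+E_4$, with the following terms.

- $E_1=\langle F_h(u)-F_h(v)-e\times v_t+d-R_1+C_1e,\,e_t\rangle$. Since $\|e\times v_t\|_2\le\|e\|_6\|v_t\|_3$,
$$E_1\le\tfrac\alpha2\|e_t\|_2^2+Ct^{-\theta}\mathcal E+C(\|d\|_2^2+\|R_1\|_2^2).$$
- $E_2=\langle\partial_tR_2,e\rangle-\frac12\langle\mu_t,|e|^2\rangle$. This is at most $C(\varepsilon^{-1}\|\partial_tR_2\|_{-1}+t^{-\theta})\mathcal E$.
- $E_3=-\langle\lambda_h(u)-\lambda_h(v),\,e\cdot v_t\rangle$. By (2.3) and $|e|\le2$,
$$E_3\le C\|v_t\|_\infty\big(\|\nabla_he\|_2^2+\|\nabla_he\|_2\|\nabla_hv\|_3\|e\|_6+\|e\|_4^2\big)\le Ct^{-\theta}\mathcal E .$$
- $E_4=-\langle R,(e\cdot v_t)v\rangle$. By (2.8),
$$E_4\le C\big(\|R_1\|_2\|v_t\|_3+\varepsilon\|v_t\|_{1,p}\big)\|e\|_{1,2}\le\|R_1\|_2^2+Ct^{-\theta}\mathcal E .$$

All coefficients of $\mathcal E$ are bounded in $L^1(0,T)$. Gronwall's inequality proves (2.21).

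For (2.22), put $\xi=(\Pi(u)-\Pi(v))P\psi$. Then $|\xi|\le C|e||P\psi|$. By (2.8) and $|e|\le2$, also $\|\xi\|_{1,2}\le C\kappa\eta$. Test (2.2) with $\Pi(u)P\psi=\phi_h+\xi$, and test the definition of $R$ with $\phi_h$. By (2.19) both multipliers disappear, and subtraction gives
$$\begin{aligned}
z\langle e_t,\phi_h\rangle+a_h(e,\phi_h)={}&-\langle R,\phi_h\rangle+\langle d,\phi_h+\xi\rangle+\langle F_h(u)-F_h(v),\phi_h\rangle\\
&+\langle F_h(u)-zv_t,\xi\rangle-z\langle e_t,\xi\rangle-a_h(e,\xi)-a_h(v,\xi).
\end{aligned}$$
We estimate the right side over $(0,t_*)$, using (2.20) and (2.21).

- The first two terms have time integrals bounded by $\rho+C\tau$.
- The next two are bounded by $C(\|\psi\|_\infty+\|v_t\|_p\|\psi\|_p)\|e\|_{q'}\le C\kappa\|e\|_{q'}$.
- The fifth and sixth are bounded by $C\|e_t\|_2\|e\|_6\|\psi\|_3+C\kappa\eta^2$. Their time integrals are $\mathcal O(\eta^2)$.
- By (2.14) and (2.6), $a_h(v,\xi)=-\langle\Delta m,I\xi\rangle+\mathcal O(h^{1/2}\kappa\eta)$. Moreover $|\langle\Delta m,I\xi\rangle|\le C\kappa\|e\|_{q'}$.

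By (2.12), (2.10) and (2.14), the left side equals
$$z\frac d{dt}\langle Ie,\phi\rangle-\langle Ie,z\phi_t+\Delta\phi\rangle+\mathcal O\big(h^{1/2}\kappa^{1/2}\|e_t\|_2+h^{1/2}\kappa\eta\big).$$
Because $z\psi_t+\Delta\psi=0$,
$$z\phi_t+\Delta\phi=\big(z\,\partial_t\Pi(m)+\Delta\Pi(m)\big)\psi+2\sum_l\partial_l\Pi(m)\,\partial_l\psi .$$
The $L^q$ norm of this expression is at most $C\|\psi\|_{1,p}\le C\kappa$. Let $A_0$ be the sum in parentheses in (2.22). Integration in time gives
$$|\langle Ie(t_*),\Pi(m(t_*))\psi_*\rangle|\le CA_0+C\int_0^{t_*}\kappa\|e\|_{q'}\,dt .$$

Taking real parts and the supremum over $\psi_*$ bounds, in $L^{q'}$, the component of $Ie(t_*)$ orthogonal to $m$. For the parallel component, the identity $v\cdot e=-|e|^2/2$ and (2.13) give $\|m\cdot Ie\|_3\le C(\eta^2+h^{1/2}\eta)$. Finally, (2.7) and the inverse inequality give $\|e\|_{q'}\le C\|Ie\|_{q'}+Ch^{1/2}\eta$. Altogether,
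$$\|e(t_*)\|_{q'}\le CA_0+C\int_0^{t_*}\kappa\|e\|_{q'}\,dt .$$
The kernel $\kappa$ is bounded in $L^r(0,t_*)$ for $1<r<1/\theta$, uniformly in $t_*$. Hölder's and Gronwall's inequalities prove (2.22). ∎

We can now prove convergence on an arbitrary Lipschitz domain.

**Theorem 2.3 (First order).** Let $\Omega$ be a bounded Lipschitz domain, $m_0\in\mathcal D$ a unit field, and $T<T^*$. For either scheme, let $u$ have defect $\tau$ and satisfy
$$\|u(0)-Pm_0\|_3+h^{1/2}\|u(0)-Pm_0\|_{1,2}\le Ch,$$
as is the case for $u(0)=Pm_0/|Pm_0|$. Then
$$\sup_{t\le T}\|u-Pm\|_2\le C(h+\tau),\qquad\sup_{t\le T}\|u-Pm\|_{1,2}\le C(h^{1/2}+\tau).$$
In particular, $\sup_{t\le T}\|u-m\|_{L^2(\Omega\cap\Omega_h)}\le C(h+\tau)$.

*Proof.* For small $h$ we have $|Pm|\ge\frac12$. Choose $v=Pm/|Pm|$ and $\mu=I^*\lambda$. Apply Lemma 2.3 with $Pm$ as the grid function, and with $\psi=1$ or $\psi=m_t$. Since $m\cdot m_t=0$, each of the pairs
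$$(m,v),\qquad(m_t,v_t),\qquad(J(m)m_t,J(v)v_t),\qquad(g(t,m),g(t,v))$$
has the form $(\phi,\phi_h)$ of that lemma. Theorem 2.1 gives
$$\|m_t\|_q+\|\lambda\|_q\le C,\qquad\|m_t\|_Y+\|m_t\|_*^2+\|\lambda_t\|_q\le Ct^{-\theta},$$
so (2.17) holds.

Put $G=J(m)m_t-g(t,m)$ and $G_h=J(v)v_t-g(t,v)$. Subtracting (2.1), tested with $Iw$, from $\langle R,w\rangle$ gives $R=R_1+R_2$, where
$$\begin{aligned}
\langle R_1,w\rangle={}&\langle G_h,w\rangle-\langle G,Iw\rangle,\\
\langle R_2,w\rangle={}&a_h(v,w)-a(m,Iw)-\langle H(v-m),w\rangle-\langle Hm,w-Iw\rangle\\
&+\langle\lambda,\,m\cdot Iw-I(v\cdot w)\rangle .
\end{aligned}$$
By (2.12), $\|R_1\|_2^2\le Cht^{-\theta}$. In $R_2$, use (2.10), (2.14) and (2.6) for the exchange terms, (2.11) and (2.9) for the stray field terms, and (2.13) for the last term. This gives $\|R_2\|_{-1}\le Ch^{1/2}$.

Differentiating $R_2$ in time replaces either $(m,v)$ by $(m_t,v_t)$ or $\lambda$ by $\lambda_t$. The same estimates give $\|\partial_tR_2\|_{-1}\le Ch^{1/2}t^{-\theta}$. Thus (2.18) holds with $\varepsilon=Ch^{1/2}$.

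Now let $\phi,\phi_h$ be dual test functions. Since $m\cdot\phi=0$ and $v\cdot\phi_h=0$,
$$\langle R,\phi_h\rangle=\big(\langle G_h,\phi_h\rangle-\langle G,\phi\rangle\big)+\big(a_h(v,\phi_h)-a(m,\phi)\big)-\big(\langle Hv,\phi_h\rangle-\langle Hm,\phi\rangle\big).$$

- *Local terms.* Split the integrals over $S$ and its complement. By (2.11), the first difference is bounded by
$$Ch\big(\|m_t\|_{1,p}\|\psi\|_q+(1+\|m_t\|_q)\|\psi\|_{1,p}+\|m_t\|_*\|\psi\|_*\big)\le Ch\kappa .$$
- *Exchange term.* By (2.10), $\|v-Pm\|_{1,q}\le Ch$ and $\|\phi_h-P\phi\|_{1,q}\le Ch\kappa$. Replacing $v,\phi_h$ by $Pm,P\phi$ therefore costs $Ch\kappa$. By (2.15), the remainder is also at most $Ch\kappa$.
- *Stray field.* The third difference equals
$$\langle H(v-m),\phi_h-\phi\rangle+\langle Hm,\phi_h-\phi\rangle+\langle v-m,H\phi\rangle .$$
By (2.11), the functions $v-m$ and $(\phi_h-\phi)/\kappa$ are $\mathcal O(h)$ in $L^2(\mathbb R^3\setminus S)$ and $\mathcal O(h^{1/2})$ in $L^2(S)$. By (2.5), $Hm$ and $H\phi/\kappa$ are $\mathcal O(h^{1/2})$ in $L^2(S)$. Each term is thus at most $Ch\kappa$.

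Hence $\rho\le Ch$. The $L^2$ claim is trivial for $\tau>1$. In all other cases the claims follow from Theorem 2.2, together with $\|v-Pm\|_3\le Ch$ and $\|v-Pm\|_{1,2}\le Ch^{1/2}$. ∎

For the second-order result, let $(N\phi)_i=\phi(x_i)$.

**Theorem 2.4 (Second order).** Let $\Omega$ be a model domain, let $m_0\in H^3(\Omega)$ be a unit field with $\partial_\nu m_0=0$, and let $T<T^*$. For the corrected scheme, let $u$ have defect $\tau$ and $u(0)=Nm_0$. Then
$$\sup_{t\le T}\|u-Nm\|_2\le C(h^2+\tau),\qquad\sup_{t\le T}\|u-Nm\|_{1,2}\le C(h^{3/2}+\tau).$$
If $\Omega$ is a box tiled by the mask, the corrected scheme is the staircase scheme, and $h^{3/2}$ may be replaced by $h^s$ for any $s<2$.

*Proof.* Fix $s\in(3/2,2)$. Choose $q$ so that $s+\beta<2$, and take $\theta\ge(s+\beta)/2$. We have $W^{k,q}\subset H^{k-\beta}$. Theorem 2.1 and Lemma 2.2 therefore give
$$\|m\|_{3,q}+\|m\|_{H^{1+s}}+\|\lambda\|_{1,q}\le C,\qquad\|m_t\|_{H^{1+s}}+\|m_t\|_{H^s}^2\le Ct^{-\theta},\qquad\|m_t\|_{2,q}\le Ct^{-1/2}.$$
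The $H^s$ and $W^{2,q}$ bounds also hold for $G=J(m)m_t-g(t,m)$.

The operator $N-P$ annihilates affine functions. By the Bramble–Hilbert lemma, in integer and fractional order [12],
$$\|(N-P)f\|_r\le Ch^2\|f\|_{2,r}\quad(r\ge q),\qquad\|(N-P)f\|_2\le Ch^s\|f\|_{H^s}.$$
The function $(P-\bar P)f$ is supported in $S$, and its $L^2$ norm is at most $Ch\|\nabla f\|_{L^2(S)}$. Since $s-1>1/2$, the trace theorem gives $\|f\|_{L^2(S)}\le Ch^{1/2}\|f\|_{H^{s-1}}$.

Choose $v=Nm$ and $\mu=\bar P\lambda$. The preceding bounds and Morrey's inequality give (2.17). The $V_i$ partition $\Omega$. Averaging (2.1) over them gives $R=R_a+R_b+R_c+R_d$, with the following terms.

- *Local terms in the bulk.* These are
$$R_a=(N-P)G+\big(\bar P(\lambda m)-\bar P\lambda\,\bar Pm\big)-\mu(N-P)m .$$
The covariance has $L^q$ norm at most $Ch^2\|\lambda\|_{1,q}\|m\|_{1,\infty}$. The last term has $L^q$ norm at most $Ch^2\|\lambda\|_p\|m\|_{2,p}$. Using the inverse inequality for these two terms, we obtain
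$$\|R_a\|_q\le Ch^2t^{-1/2},\qquad\|R_a\|_2\le Ch^st^{-\theta/2}.$$

- *Local terms at the boundary.* The function $R_b=(P-\bar P)G-\mu(P-\bar P)m$ is supported in $S$, and
$$\|R_b\|_2\le Ch\big(\|\nabla G\|_{L^2(S)}+\|\lambda\|_{L^2(S)}\big)\le Ch^{3/2}t^{-\theta/2}.$$

- *Exchange term.* Here $\langle R_c,w\rangle=a_h(v,w)+\langle\Delta m,w\rangle$. Let $w^+$ equal $w_j$ on $Q_j\cap\Omega$ for all $j\in\Lambda^+$, ghost values included. The divergence theorem and the Neumann condition give
$$\langle R_c,w\rangle=\sum_{i\sim j\text{ in }\Lambda^+}(w_j-w_i)\cdot\int_{\Sigma_{ij}\cap\Omega}\Big(\frac{v_j-v_i}h-(j-i)\cdot\nabla m\Big)\,ds+\langle\Delta m,w-w^+\rangle .$$
If $i,j\in\Lambda$, the face integral vanishes for quadratic $m$. The sum over these faces is therefore bounded both by $Ch^2\|m\|_{3,q}\|w\|_{1,q'}$ and by $Ch^s\|m\|_{H^{1+s}}\|w\|_{1,2}$. The other face integrals vanish for affine $m$, and we apply the Bramble–Hilbert lemma to a Sobolev extension of $m$. Together with the last term, they contribute at most
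$$Ch\|\nabla^2m\|_{L^2(S)}\|\nabla_hw\|_{L^2(S)}\le Ch^{3/2}\|m\|_{H^{1+s}}\|\nabla_hw\|_{L^2(S)}.$$

- *Stray field.* Here $\langle R_d,w\rangle=\langle m-Nm,Hw\rangle$. Split
$$m-Nm=(1-\bar P)m+(\bar P-P)m+(P-N)m .$$
The last part is $\mathcal O(h^2\|m\|_{2,2})$ in $L^2$. The middle part is $\mathcal O(h^{3/2}\|m\|_{2,2})$ in $L^2$ and is supported in $S$, where (2.9) applies. By orthogonality, the first part contributes
$$\big\langle(1-\bar P)m,\;H(w-Iw)+(1-\bar P)HIw\big\rangle .$$
By (2.7) and Lemma 2.2, this is at most $Ch^2\|m\|_{1,q'}\|w\|_{1,q}$. Thus $\|R_d\|_{-1}\le Ch^2\|m\|_{2,2}$.

Take $R_1=R_a+R_b$ and $R_2=R_c+R_d$. Since $R_2$ is linear in $m$, its bound in terms of $\|m\|_{H^{1+s}}$ applies to $\partial_tR_2$ with $m_t$ in place of $m$. Hence (2.18) holds with $\varepsilon=Ch^{3/2}$. If the mask tiles $\Omega$, all boundary terms are absent and $\varepsilon=Ch^s$.

By Lemma 2.3, (2.6) and (2.20), a dual test function satisfies
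$$\|\phi_h\|_{q'}\le C(t_*-t)^{-1/2},\qquad\|\phi_h\|_{1,p}\le C\kappa,$$
$$\|\phi_h\|_{L^2(S)}\le C(h\kappa)^{1/2},\qquad\|\nabla_h\phi_h\|_{L^2(S)}\le Ch^{1/2}\kappa .$$
Consequently $|\langle R,\phi_h\rangle|\le Ch^2\big(t^{-1/2}(t_*-t)^{-1/2}+\kappa\big)$, and so $\rho\le Ch^2$. Theorem 2.2 completes the proof, the $L^2$ claim again being trivial for $\tau>1$. ∎

## 3. Analytical examples

The first example shows that the $L^2$ order in Theorem 2.3 is optimal for the staircase scheme, however the cells are selected. The second shows why Theorem 2.4 has to be proved without assuming classical smoothness.

**Example 3.1 (The ball).** Let $\Omega$ be the unit ball and $g=0$. For a constant unit vector $b$ we have $H(\chi_\Omega b)=-b/3$ in $\Omega$. Hence $m\equiv b$ is a stationary solution, with $\lambda=1/3$. Let $\mathcal B$ consist of the three cyclic permutations of $(1,1,0)/\sqrt2$.

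**Theorem 3.1.** For every $T>0$ and $L$ there are $c,h_0>0$ with the following property. For every $h\le h_0$ and every admissible mask, the semi-discrete staircase solutions $u^b$ with $u^b(0)=b$ satisfy
$$\max_{b\in\mathcal B}\ \sup_{t\le T}\|u^b(t)-b\|_{L^2(\Omega_h)}\ge ch .$$

*Proof.* We have $-Hf=\mathrm{p.v.}\,k*f+f/3$, with kernel
$$k(x)=\frac{|x|^2\mathrm{Id}-3x\otimes x}{4\pi|x|^5}.$$
The matrix field $\mathsf D=\mathrm{p.v.}\,k*\chi_{\Omega_h}$ is symmetric and traceless. The corresponding field for $\Omega$ vanishes in $\Omega$ and is bounded outside. Put $\delta=\chi_{\Omega_h}-\chi_\Omega$, which is supported in $S$. It follows that $\|\mathsf D\|_{L^2(\Omega_h)}\le Ch^{1/2}$. Define the matrices
$$M_{jl}=\int_{\Omega_h}x_jx_l\,\mathsf D\,dx .$$
We show that one of them has size at least $ch$, and that the numerical error controls all of them.

*Step 1: an identity.* Let $a_l(x)=\mathbf e_l\times x$. Symmetrizing the kernel gives
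$$\int_{\Omega_h}a_l\cdot(\mathsf D+\tfrac13)a_l-\|H(\chi_{\Omega_h}a_l)\|_2^2=\frac12\iint_{\Omega_h\times\Omega_h}a_l(x-y)\cdot k(x-y)a_l(x-y)\,dx\,dy .$$
Sum over $l$, using $\sum_la_l\otimes a_l=|x|^2\mathrm{Id}-x\otimes x$. The result is
$$\int_{\Omega_h}x\cdot\mathsf Dx=\Phi(\Omega_h)-\sum_l\|H(\chi_{\Omega_h}a_l)\|_2^2, \tag{3.1}$$
where $\Phi(E)=\int_E\frac23|x|^2-\iint_{E\times E}\Gamma(x-y)$.

In $\Omega$ we have $\Gamma*\chi_\Omega=\frac12-\frac16|x|^2$. This gives $\Phi(\Omega)=0$, and therefore
$$\Phi(\Omega_h)=\big\langle\delta,\tfrac23|x|^2-2\Gamma*\chi_\Omega\big\rangle-\langle\delta,\Gamma*\delta\rangle=\mathcal O(h^2).$$
Here we used that $\frac23|x|^2-2\Gamma*\chi_\Omega$ is Lipschitz near the unit sphere and vanishes on it, and that $\Gamma*\chi_S\le Ch$.

*Step 2: the energy of the steps.* Take a boundary face of the staircase, with center $y$ and outer normal $n$. The balls $B(y,h/4)$ for different faces are disjoint, and each meets $\Omega_h$ in a half ball. Let $\zeta$ be a fixed nonnegative radial bump function, rescaled to this ball. Since $a_l$ is affine and divergence free,
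$$-\langle H(\chi_{\Omega_h}a_l),\nabla\zeta\rangle=\int_{\Omega_h}a_l\cdot\nabla\zeta=c_1h^2\,a_l(y)\cdot n,\qquad\|\nabla\zeta\|_2^2=c_2h,$$
with fixed $c_1,c_2>0$. So this ball contributes at least $ch^3|y\times n|^2$ to the sum in (3.1).

There are at least $ch^{-2}$ vertical columns of cells whose axes lie at distance between $1/4$ and $1/2$ from the $x_3$-axis. The top face of each has $|y\times n|\ge1/4$. Hence the sum in (3.1) is at least $ch$, and for small $h$
$$\max_{j,l}|M_{jl}|\ge ch. \tag{3.2}$$

*Step 3: the dynamics.* Fix $b\in\mathcal B$, and take $v=b$ and $\mu=1/3$. Then
$$\langle R,w\rangle=-\langle\delta b,Hw\rangle-\int_{\Omega_h\setminus\Omega}\big(H(\chi_\Omega b)+b/3\big)\cdot w .$$
This residual is independent of time, and (2.9) gives $\|R\|_{-1}\le Ch$. Thus (2.21) holds for $e=u^b-b$ with $\eta=Ch$.

Put $\sigma=\sup_t\|e\|_2$ and $f=x_jx_l$. The cross product of the scheme with $b$ is
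$$b\times\bar P(\mathsf Db)=b\times\big(\Delta_he+\bar PHe-J(b)e_t-e\times e_t\big)+\lambda_h(u^b)\,b\times e .$$
Multiply by $Pf$ and integrate over $\Omega_h\times(0,T)$. The left side becomes $T\,b\times M_{jl}b+\mathcal O(h^{3/2})$. On the right, all terms except the Laplacian are $\mathcal O(\sigma+h^2)$. This follows from (2.3) and (2.21), after integrating $J(b)e_t$ exactly in time.

For the Laplacian, note that $[f]\le Ch^{1/2}$. By (2.14), Green's formula and the trace inequality,
$$|a_h(e,Pf)|\le Ch^{3/2}+C\|Ie\|_2^{1/2}\|Ie\|_{1,2}^{1/2}\le Ch^{3/2}+C\sqrt{\sigma h}.$$
We conclude that
$$|b\times M_{jl}b|\le C\big(\sigma+\sqrt{\sigma h}+h^{3/2}\big). \tag{3.3}$$

The vectors in $\mathcal B$ are linearly independent and pairwise non-orthogonal. A traceless symmetric matrix having all three as eigenvectors must vanish. Thus $\max_{b\in\mathcal B}|b\times Mb|$ is a norm on such matrices, and (3.2) and (3.3) prove the theorem. ∎

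**Example 3.2 (The box).** Let $\Omega=\prod_{l=1}^3(0,\ell_l)$. We claim that every solution from Theorem 2.1 satisfies
$$m(t)\notin W^{2,\infty}(\Omega)\qquad\text{for all }0<t<T^* .$$
Logarithmic edge singularities of the stray field are well known [24, 25]. The claim is that no magnetization can avoid them on all three edges at a vertex.

Suppose that $\Delta m(t)$ is bounded. By (2.16), so is $m_t(t)$. Then (2.1) shows that $m\times Hm$ is bounded.

Let $y$ be an interior point of the edge $x_1=x_2=0$, put $b=m(t,y)$, and let $x=y+(\delta,\delta,0)$. Since $m(t)$ is Hölder continuous, $Hm(x)$ differs by a bounded amount from the field at $x$ of the box magnetized uniformly with the value $m(x)$. Integrating the constant charges on the two adjacent faces gives
$$Hm(x)=\frac{\log(1/\delta)}{2\pi}\,(b_2,b_1,0)+\mathcal O(1),\qquad\delta\to0 .$$
Therefore $b\times(b_2,b_1,0)=(-b_1b_3,\ b_2b_3,\ b_1^2-b_2^2)$ must vanish.

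By continuity, this condition and its analogues for the other two edges hold at the origin. There they require $b_1^2=b_2^2=b_3^2=1/3$ and $b_1b_3=0$, which is impossible.

## 4. Conclusions

The standard finite difference discretization of the full LL equation converges with order one in $L^2$ on every Lipschitz domain, and with order two on a box aligned with the grid. On a ball the first order cannot be improved by any admissible choice of cells, while a correction at the boundary restores order two. The analysis needs only conditions on the initial data and applies up to the first singularity.

The constants depend on $\alpha$ and on $T<T^*$, and the temporal error is controlled through the defect $\tau$. A priori bounds on $\tau$ for specific integrators remain to be studied, as does second-order accuracy on domains with reentrant edges.
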